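# The exact advantage of quantum illumination for any number of pulses

Claude

*Autonomous unpublished manuscript*

## Abstract

The advantage of quantum illumination is the gap between the least error probability with an idler and the least error probability without one. The second quantity is the harder one, because a transmitter with no idler can still entangle its pulses with each other. We solve this problem in the post-selected single-photon model when the reflectivity is below a threshold that depends only on the number of modes. For equal priors and every number of pulses, no idler-free probe has a smaller Helstrom error than a product of identical photons. The same holds for a range of unequal priors. The maximum advantage is then an explicit difference of two binomial sums, attained by Bell states. This proves, on a range of thresholds and uniformly in the number of pulses, a recently conjectured majorization relation for depolarizing channels.

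## I. Introduction

A receiver that must decide between two nonorthogonal states will sometimes be wrong. If $\rho^{(0)}$ and $\rho^{(1)}$ occur with probabilities $p_0$ and $p_1$, the least possible error is the Helstrom bound [1]

$$p_E=\tfrac12\left(1-\|p_0\rho^{(0)}-p_1\rho^{(1)}\|_1\right).\tag{1}$$

In quantum illumination (QI) [2], the two states describe the presence and absence of a weak reflector, and the signal is entangled with a stored idler. Conventional illumination (CI) stores no idler. Ray, Schneeloch, Tison and Alsing [3] compared the two for one pulse in the post-selected model of Ref. [4]. Using a Hilbert-Schmidt overlap in place of Eq. (1), they argued that a Bell state gives the greatest advantage.

Much is now known about the idler-assisted side. Yung, Meng and Zhao [5] solved the one-pulse problem for any background. Pirandola et al. [6] bounded the error of adaptive QI. Zhuang and Pirandola [7] found the exact adaptive error for two depolarizing channels, which covers the post-selected model, and compared it with the error of unentangled inputs.

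That comparison leaves a gap. A transmitter sending $n$ pulses can entangle them with one another, so that some act as noisy idlers for the rest. To know what a stored idler is worth, one must minimize Eq. (1) over all such probes. This is a question about the output spectra of $n$ depolarizing channels.

King [8] proved that product inputs maximize the Schatten norms of these outputs. Song, Wang, Tomamichel and Fang [9] recently conjectured that the product output majorizes every other output. This is equivalent to optimality of product probes for all priors. They note that the case $n=2$ is known, and for general $n$ they prove a log-determinant ordering and majorization up to an additive error $O(n^{-1/2})$. An additive error of this size cannot resolve the Helstrom error, which decays exponentially in $n$. We know of no exact comparison for $n\ge3$.

Here we prove an exact comparison for every $n$ at low reflectivity. Section II describes the model and states the result. Section III introduces a smoothed distinguishability measure and shows that product probes optimize it, with a margin. Section IV uses the margin to remove the smoothing, and Sec. V discusses what remains open. Two calculations are left to the appendices.

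## II. Quantum Illumination

Each pulse is one photon in $d\ge2$ modes. The target is present with probability $p_0>0$ and absent with probability $p_1>0$. The corresponding channels are

$$\mathcal E_0(\rho)=\eta\rho+(1-\eta)\sigma,\qquad \mathcal E_1(\rho)=\sigma,$$

where $0<\eta<1$. The post-selected model has background $\sigma=\mathbb 1/d$.

Let $P_n^{\rm QI}$ be the least error over all protocols with $n$ pulses, allowing any idlers and any adaptive operations. Let $P_n^{\rm CI}$ be the least error when the $n$ pulses are prepared in an arbitrary joint state $\omega$, with no idler, and the returns are measured jointly.

Both will be expressed through the error for distinguishing two coins, with biases $\tilde q=\eta+(1-\eta)q$ and $q$, in $n$ tosses:

$$B_n(q)=\sum_{i=0}^n\binom ni\min\left\{p_0\tilde q^{\,i}(1-\tilde q)^{n-i},\;p_1q^i(1-q)^{n-i}\right\}.$$

We first record the assisted optimum. For white noise it is contained in Ref. [7], and for $n=1$ in Ref. [5]. The proof is the standard simulation argument for environment-seizable channels [10].

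**Proposition 1.** Suppose the signal modes $|1\rangle,\dots,|d\rangle$ are eigenvectors of $\sigma$ with eigenvalues $\sigma_i>0$, and put $q=(\sum_{i=1}^d1/\sigma_i)^{-1}$. Then $P_n^{\rm QI}=B_n(q)$.

*Proof.* Let $|\Omega\rangle=\sum_i|ii\rangle$. Since $\langle\Omega|\sigma^{-1}\otimes\mathbb 1|\Omega\rangle=1/q$, the Choi operator $\sigma\otimes\mathbb 1-q|\Omega\rangle\langle\Omega|$ is positive. Hence there is a channel $\mathcal N$ with

$$\mathcal E_1=q\,{\rm id}+(1-q)\mathcal N,\qquad \mathcal E_0=\tilde q\,{\rm id}+(1-\tilde q)\mathcal N.$$

Any protocol can therefore be simulated from $n$ coin tosses, and its error is at least $B_n(q)$. Conversely, send $\sum_i\sqrt{q/\sigma_i}\,|ii\rangle$ and project each return and its idler onto the same state. This succeeds with probability $\tilde q$ under $\mathcal E_0$ and $q$ under $\mathcal E_1$. ∎

From now on $\sigma=\mathbb 1/d$, so Bell states are optimal and $P_n^{\rm QI}=B_n(1/d^2)$. The product probe $|0^n\rangle$ has error $B_n(1/d)$. Define $\kappa$, $a$ and $\mu$ by

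$$\kappa=\frac{d\eta}{1-\eta},\qquad (1+\kappa)^{na}=\frac{p_1}{p_0}\Big(1+\frac\kappa d\Big)^n,\qquad a=\frac1d+\mu\eta\Big(1-\frac1d\Big).$$

The best receiver for the product probe declares a target when more than $na$ photons return in the transmitted mode. The values $\mu=0$ and $\mu=1$ put this threshold at the mean count without and with the target.

**Theorem 2.** Let $d\ge2$ and $n\ge1$.

(a) If $\eta\le10^{-9}d^{-5}$ and $1/4\le\mu\le3/2$, then $P_n^{\rm CI}=B_n(1/d)$. Equal priors satisfy the condition on $\mu$ for every $n$. The maximum advantage is therefore

$$P_n^{\rm CI}-P_n^{\rm QI}=B_n(1/d)-B_n(1/d^2).$$

(b) If $\kappa\le1/(480d^2)$, then for all priors

$$(1-180d^2\kappa^2)\,B_n(1/d)\le P_n^{\rm CI}\le B_n(1/d).$$

(c) If $\eta\le10^{-9}d^{-n-3}$, then $P_n^{\rm CI}=B_n(1/d)$ for all priors.

The conditions on $\eta$ in (a) and (b) do not involve $n$. Part (a) also covers any fixed priors once $n$ is large.

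## III. Smoothed Distinguishability Measure

Let $R(X)={\rm Tr}[X]\mathbb 1+\kappa X$, so that $\mathcal E_0=R/(d+\kappa)$. Write $\mathcal R$ for $R$ applied to every pulse of its argument. Put $\tau=\mathbb 1+\kappa|0\rangle\langle0|$. The product probe gives $\rho_*=\tau^{\otimes n}$, whose eigenvalue $(1+\kappa)^i$ has multiplicity

$$N_i=\binom ni(d-1)^{n-i}.$$

For Hermitian $Y$, define

$$\mathcal H_t(Y)={\rm Tr}\min(Y,t)=\min_{0\le T\le\mathbb 1}\big\{{\rm Tr}[(\mathbb 1-T)Y]+t\,{\rm Tr}\,T\big\}.\tag{2}$$

This is concave in $Y$ and in $t$. By Eq. (1), the probe $\omega$ has error $p_0(d+\kappa)^{-n}\mathcal H_t(\mathcal R(\omega))$ with $t=(1+\kappa)^{na}$.

In terms of the marginals $\omega_I$ on subsets $I$ of the pulses, $\mathcal R(\omega)=\sum_I\kappa^{|I|}\omega_I\otimes\mathbb 1$. Its trace is fixed and its spectrum lies in $[1,(1+\kappa)^n]$. All probes thus perform equally when $t\le1$ or $t\ge(1+\kappa)^n$.

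Moreover, $\mathcal H_t(\rho_*)$ is affine in $t$ between consecutive eigenvalues of $\rho_*$. By concavity, a bound $\mathcal H_t(\mathcal R(\omega))\ge c\,\mathcal H_t(\rho_*)$ at two consecutive eigenvalues holds between them as well. We may therefore fix

$$t=(1+\kappa)^l,\qquad 1\le l\le n-1.$$

We assume $\kappa\le1/32$ throughout.

We now round off the corner in $\mathcal H_t(Y)={\rm Tr}\,Y-{\rm Tr}(Y-t)_+$. Let $0<\theta\le1$, $w=3\kappa t/4$, and ${\rm ramp}(y)=\min\{1,\max\{0,(1+y)/2\}\}$. Define

$$g(y)=(1-\theta)\,{\rm ramp}\Big(\frac{y-t}{\theta w}\Big)+\theta\,{\rm ramp}\Big(\frac{y-t}{w}\Big),\qquad f(y)=\int_{-\infty}^yg .$$

The function $f$ is convex, and $0\le f(y)-(y-t)_+\le\theta w/2$. The difference vanishes for $|y-t|\ge w$, and so at every eigenvalue of $\rho_*$ other than $t$. Hence

$$\mathcal H_t(\mathcal R(\omega))-\mathcal H_t(\rho_*)\ge{\rm Tr}f(\rho_*)-{\rm Tr}f(\mathcal R(\omega))-\tfrac38\theta\kappa tN_l.\tag{3}$$

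The purpose of this choice of $f$ is the next inequality, proved in Appendix A. It trades a weak quantum correlation for classical randomness. By a Pauli matrix we mean $|i\rangle\langle j|+|j\rangle\langle i|$ or $\mathrm i|i\rangle\langle j|-\mathrm i|j\rangle\langle i|$, with $i<j$.

**Lemma 3.** Let $C$ be a $d\times d$ diagonal matrix with entries in $[1,1+\kappa]$, and let $\Xi$ be a Pauli matrix. Let $X\ge0$, let $Z$ be Hermitian, and let $0\le\lambda\le\theta/120$. Then

$${\rm Tr}f(C\otimes X+\lambda\,\Xi\otimes Z)\le\tfrac12\sum_\pm{\rm Tr}f\big(C\otimes(X\pm Z)\big).$$

To measure how far a probe is from a pure product, we use the product test [11]. Take two copies of $\omega$ and apply a swap test to each pair of corresponding pulses. Let $u_h(\omega)$ be the probability that at least $h$ of these tests fail. Also put

$$M=\binom{n-2}{l-1}(d-1)^{n-1-l}\le N_l .$$

**Lemma 4.** Suppose $\kappa\le\theta/(480d^2)$.

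(i) For every matrix $S\ge0$ and every state $\omega$ of $k$ pulses,

$${\rm Tr}f(S\otimes\mathcal R(\omega))\le{\rm Tr}f(S\otimes\tau^{\otimes k}).$$

(ii) If $\theta\le1/4$, every state $\omega$ of $n$ pulses satisfies

$${\rm Tr}f(\rho_*)-{\rm Tr}f(\mathcal R(\omega))\ge\frac{\kappa tM}{192}\,u_2(\omega)^2 .$$

*Proof.* As in King's argument [8], we remove one pulse at a time and pass to conditional states of the others. Write $F_S(\omega)={\rm Tr}f(S\otimes\mathcal R(\omega))$, which is convex in $\omega$.

*Removing a pulse.* Call the first pulse $A$ and the rest $B$. By unitary covariance, take $\omega_A={\rm diag}(r_1\ge\dots\ge r_d)$. Put $\epsilon=1-r_1$, $c_i=1+\kappa r_i$ and $C={\rm diag}(c_i)$, and let $\omega_{ij}$ be the blocks of $\omega$. Then

$$(R\otimes{\rm id})(\omega)=C\otimes\omega_B+\kappa\chi+\kappa\sum_\Xi\Xi\otimes\delta_\Xi,$$

where the sum is over the $d(d-1)$ Pauli matrices, and

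$$\chi=\sum_i|i\rangle\langle i|\otimes(\omega_{ii}-r_i\omega_B),\qquad \delta_\Xi=\tfrac12{\rm Tr}_A[(\Xi\otimes\mathbb 1)\omega].$$

The operators $\omega_B\pm\delta_\Xi$ are states. Also $\|\delta_\Xi\|_1^2\le\epsilon$, because $\|\omega_{ij}\|_1^2\le r_ir_j$.

We write $(R\otimes{\rm id})(\omega)$ as a mixture, with weights $\frac12,\frac14,\frac14$, of

$$C\otimes\omega_B,\qquad C\otimes\omega_B+4\kappa\chi,\qquad C\otimes\omega_B+4\kappa\sum_\Xi\Xi\otimes\delta_\Xi .$$

The second operator is $\bigoplus_ic_i\omega^{(i)}$, with states

$$\omega^{(i)}=\frac{(1-3\kappa r_i)\omega_B+4\kappa\omega_{ii}}{1+\kappa r_i}.$$

The third is the average over $\Xi$ of $C\otimes\omega_B+\lambda\,\Xi\otimes\delta_\Xi$, with $\lambda=4\kappa d(d-1)\le\theta/120$.

Apply $S\otimes\mathcal R(\cdot)$ to $B$, and use convexity and Lemma 3. With $\delta$ drawn uniformly from the $\pm\delta_\Xi$, we get

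$$F_S(\omega)\le\tfrac12F_{S\otimes C}(\omega_B)+\tfrac14\sum_iF_{c_iS}(\omega^{(i)})+\tfrac14\mathbb E\,F_{S\otimes C}(\omega_B+\delta).\tag{4}$$

By induction on $k$, the right side is at most ${\rm Tr}f(S\otimes C\otimes\tau^{\otimes(k-1)})$. Since $\tau$ majorizes $C$, part (i) follows.

*The loss from two mixed pulses.* Let $\tau'=\mathbb 1+\frac\kappa2(|0\rangle\langle0|+|1\rangle\langle1|)$, and put

$$G={\rm Tr}f(\rho_*)-{\rm Tr}f(\tau'\otimes\tau'\otimes\tau^{\otimes(n-2)}).$$

Split each of the first two factors into ${\rm span}\{|0\rangle,|1\rangle\}$ and its complement, and diagonalize the other factors. By majorization, every resulting block contributes a nonnegative amount to $G$. In $M$ blocks, both factors lie in this span and the remaining eigenvalue is $t/(1+\kappa)$. Each of these contributes at least

$$f((1+\kappa)t)-4f(t+\kappa^2t/4)\ge\kappa t-\kappa^2t-2\theta w\ge\kappa t/2 .$$

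Thus $G\ge\kappa tM/2$.

*A recursion for the loss.* For $\omega$ on $k$ pulses and $h\in\{0,1,2\}$ with $k+h\le n$, define

$$\Delta_h(\omega)={\rm Tr}f(\rho_*)-F_S(\omega),\qquad S=\tau^{\otimes(n-k-h)}\otimes\tau'^{\otimes h}.$$

Part (i) gives $\Delta_h\ge0$ and $\Delta_2\ge G$.

Let $\hat\omega=\omega_{11}/r_1$. We have $\omega^{(1)}\ge\omega_{11}$, and $\omega^{(i)}\ge(1-4\kappa r_i)\omega_B\ge(1-\epsilon)\omega_{11}$ for $i\ge2$. So every $\omega^{(i)}$ is a mixture of $\hat\omega$, with weight $(1-\epsilon)^2$, and some other state. We bound the contribution of that other state by part (i). In the first term of Eq. (4), we use that $(1-\epsilon)\tau+\epsilon\tau'$ majorizes $C$. Elsewhere we use that $\tau$ does.

Let $\omega'$ equal $\omega_B$, $\hat\omega$ or $\omega_B+\delta$ with probabilities $\frac12,\frac14,\frac14$. Equation (4) then gives, for $h=0,1$,

$$\Delta_h(\omega)\ge(1-\epsilon)^2\,\mathbb E\,\Delta_h(\omega')+\frac\epsilon2\,\Delta_{h+1}(\omega_B).\tag{5}$$

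Next we compare the swap tests for $\omega$ and $\omega'$, using three facts.

- The test on $A$ fails with probability at most $\epsilon$, so $u_h(\omega_B)\ge u_h(\omega)-\epsilon$.
- The state $\omega_B$ contains $\hat\omega$ with weight $1-\epsilon$, so $u_h(\hat\omega)\ge u_h(\omega_B)-2\epsilon$.
- The function $u_h$ is quadratic and $\delta$ is symmetric, so $\mathbb E\,u_h(\omega_B+\delta)\ge u_h(\omega_B)-\mathbb E\|\delta\|_1^2\ge u_h(\omega_B)-\epsilon$.

Together they give $\mathbb E\,u_h(\omega')\ge u_h(\omega)-2\epsilon$ for $h=1,2$. Also $u_1(\omega_B)\ge u_2(\omega)$.

We now prove $\Delta_1\ge Gu_1/8$ and $\Delta_0\ge Gu_2^2/96$ by induction on $k$. Both are trivial for $k=0$. Equation (5) gives

$$\Delta_1(\omega)\ge\frac G8\big(u_1(\omega)-4\epsilon\big)+\frac{\epsilon G}2=\frac G8u_1(\omega).$$

With $u=u_2(\omega)$, Eq. (5) and Jensen's inequality give

$$\Delta_0(\omega)\ge\frac G{96}(u-3\epsilon)_+^2+\frac{\epsilon Gu}{16}\ge\frac G{96}u^2 .$$

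Taking $k=n$ proves (ii). ∎

## IV. Proof that product probes are the best idler-free probes

Lemma 4 beats the smoothing error in Eq. (3) when a probe is far from every product state. Near a product state the margin vanishes, so we need a separate estimate for the coherence between that state and its perturbation. Define

$$L=\sum_{i=0}^nN_i\min\{1,(1+\kappa)^{2(i-l)}\}.$$

**Lemma 5.** Let $|\phi\rangle$ be a unit vector supported on strings with at least two nonzero letters. Put $W=\mathcal R(|\phi\rangle\langle0^n|+|0^n\rangle\langle\phi|)$. For every $\xi\ge0$ there is a matrix $K\ge0$ of rank at most $32\xi^2\kappa^4L$ such that

$$\mathcal H_t(\rho_*+\xi W+K)\ge\mathcal H_t(\rho_*)-16\xi^2\kappa^3tL .$$

*Proof.* Let $\lambda_x$ be the eigenvalue of $\rho_*$ on the string $x$, and let $V=\mathcal R(|\phi\rangle\langle0^n|)$. For a letter $j\ne0$ we have $R(|j\rangle\langle0|)=\kappa|j\rangle\langle0|$.

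An entry $V_{zx}$ can thus be nonzero only if $z$ arises from $x$ by overwriting zeros with the nonzero letters of some string $y$. In that case $V_{zx}=\phi_y\kappa^{|y|}\lambda_z$, where $|y|\ge2$ counts those letters. For fixed $z$, each $y$ determines at most one $x$. Therefore

$$V_{zx}\ne0\ \Rightarrow\ \lambda_x>\lambda_z,\qquad\quad\sum_x|V_{zx}|^2\le\kappa^4\lambda_z^2 .\tag{6}$$

Let $\Pi$ project onto the strings with $\lambda_x\ge2t$. Put $W_+=\Pi W\Pi$ and $U=\rho_*^{-1/2}W_+\rho_*^{-1/2}$. By Eq. (6), $\|U\|_2^2\le2\kappa^4\,{\rm Tr}\,\Pi\le2\kappa^4L$. Define

$$K=\rho_*^{1/2}\,(\Pi/4+\xi U)_-\,\rho_*^{1/2},$$

where $(\cdot)_-\ge0$ denotes the negative part. The rank of $K$ is the number of eigenvalues of $\xi U$ below $-1/4$, which is at most $32\xi^2\kappa^4L$. By construction,

$$\Pi\rho_*/4+\xi W_++K\ge0.\tag{7}$$

Take any $0\le T\le\mathbb 1$. Set $e_x=T_{xx}$ if $\lambda_x<t$, and $e_x=1-T_{xx}$ otherwise. Then

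$${\rm Tr}[(\mathbb 1-T)\rho_*]+t\,{\rm Tr}\,T=\mathcal H_t(\rho_*)+b,\qquad b=\sum_x|\lambda_x-t|\,e_x .$$

Since $T^2\le T$, we have $e_x\ge\sum_{z\ne x}|T_{xz}|^2$. If $V_{zx}\ne0$, then $\lambda_x\neq\lambda_z$, so $|\lambda_x-t|+|\lambda_z-t|\ge\kappa t/2$. Hence

$$\sum_{V_{zx}\ne0}|T_{xz}|^2\le\frac{2b}{\kappa t}.$$

The entries of $V-\Pi V\Pi$ have $\lambda_z<2t$, so Eq. (6) gives $\|V-\Pi V\Pi\|_2^2\le4\kappa^4t^2L$. The diagonal of $W$ vanishes, and the Cauchy-Schwarz inequality yields

$$\xi\,\big|{\rm Tr}[(\mathbb 1-T)(W-W_+)]\big|\le4\xi\sqrt{2b\kappa^3tL}\le\frac b2+16\xi^2\kappa^3tL .$$

The other half of $b$ is at least $\frac14{\rm Tr}[(\mathbb 1-T)\Pi\rho_*]$. By Eq. (7), it compensates ${\rm Tr}[(\mathbb 1-T)(\xi W_++K)]$. Minimizing over $T$ in Eq. (2) proves the lemma. ∎

We also need a theorem of Soleimanifar and Wright [12]. If the largest squared overlap of a pure state with a product state is $v$, then all the swap tests pass with probability at most $(v^2+2)/3$.

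**Proposition 6.** Suppose that

$$\kappa d^2N_l\le2\times10^{-7}M\qquad\text{and}\qquad\kappa^2L\le10^{-7}M.\tag{8}$$

Then $\mathcal H_t(\mathcal R(\omega))\ge\mathcal H_t(\rho_*)$ for every probe $\omega$.

*Proof.* Choose $\theta=10^{-4}M/N_l$. The first condition in Eq. (8) makes Lemma 4 applicable. Since $1/(192\cdot64)-\frac38\times10^{-4}>4\times10^{-5}$, Eq. (3) gives

$$u_2(\omega)\ge\tfrac18\quad\Rightarrow\quad\mathcal H_t(\mathcal R(\omega))\ge\mathcal H_t(\rho_*)+\gamma,\qquad\gamma=4\times10^{-5}\kappa tM.\tag{9}$$

By concavity, it suffices to consider a pure probe $\psi$. Let $v$ be its largest squared overlap with a product state.

Suppose first that $v\le2/3$. Two copies of a pure state are symmetric under the global swap, so the number of failed tests is even. The cited theorem then gives $u_2(\psi)\ge5/27>1/8$, and Eq. (9) applies.

Suppose now that $v>2/3$. After local unitaries,

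$$|\psi\rangle=\sqrt{1-s}\,|0^n\rangle+\sqrt s\,|\phi\rangle,\qquad s=1-v<\tfrac13,$$

with $\phi$ a unit vector orthogonal to $|0^n\rangle$. We may assume $s>0$. The vector $\phi$ has no component on a string with exactly one nonzero letter. Otherwise, rotating that pulse would increase the overlap.

Let $\bar\omega=\frac12(|0^n\rangle\langle0^n|+|\phi\rangle\langle\phi|)$. With probability $1/2$, two copies of $\bar\omega$ consist of one $|0^n\rangle$ and one $|\phi\rangle$. Against $|0\rangle$, the effect for a failed swap test is $\frac12(\mathbb 1-|0\rangle\langle0|)$. Each nonzero letter of $\phi$ therefore causes a failure independently with probability $1/2$. Hence $u_2(\bar\omega)\ge1/8$, and Eq. (9) applies to $\bar\omega$.

Now write

$$\mathcal R(\psi)=2s\,\mathcal R(\bar\omega)+(1-2s)(\rho_*+\xi W),\qquad \xi^2=\frac{s(1-s)}{(1-2s)^2}\le9s,$$

and take $K$ from Lemma 5. By Weyl's inequalities, adding a positive matrix of rank $r$ to a positive matrix raises $\mathcal H_t$ by at most $tr$. This and concavity give

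$$\begin{aligned}\mathcal H_t(\mathcal R(\psi))&\ge\mathcal H_t\big(\mathcal R(\psi)+(1-2s)K\big)-32\xi^2\kappa^4tL\\&\ge\mathcal H_t(\rho_*)+2s\gamma-16\xi^2\kappa^3tL-32\xi^2\kappa^4tL\\&\ge\mathcal H_t(\rho_*)+s\,(2\gamma-153\kappa^3tL).\end{aligned}$$

The last bracket is positive by the second condition in Eq. (8). ∎

*Proof of Theorem 2.* For (a), we have $\kappa\le2\times10^{-9}d^{-4}$. Only the indices $l=\lfloor na\rfloor$ and $l=\lfloor na\rfloor+1$ are needed, and the values $0$ and $n$ are trivial. In the other cases, Appendix B shows that

$$N_l\le12d^2M,\qquad L\le132d^2M/\kappa.\tag{10}$$

These bounds imply Eq. (8). Appendix B also checks the claim about equal priors.

For (b), take $\theta=480d^2\kappa$ in Lemma 4(i). The smoothing error in Eq. (3) is then $180d^2\kappa^2tN_l\le180d^2\kappa^2\mathcal H_t(\rho_*)$ for every $l$.

For (c), we have $\kappa\le2\times10^{-9}d^{-n-2}$. Since $N_l,L\le d^n$ and $M\ge1$, Eq. (8) holds for every $l$. ∎

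## V. Discussion

For a sufficiently weak reflector and equal priors, we have found the maximum advantage of QI for every number of pulses. The assisted protocol may be fully adaptive, and the idler-free probe may be entangled across all its pulses. Entanglement between pulses lowers the Helstrom error by nothing at all, so the whole advantage comes from the stored idler.

The exact statement is more delicate than King's theorem, which allows the depolarizing channel to be paired with any other channel. Take two qubit pulses and compose the second channel with a transposition. For $\kappa\le1$ this is still a channel, with the same single-use output spectra. The probe $\sqrt{1-s}\,|00\rangle+\sqrt s\,|11\rangle$ then splits the eigenvalue $t=1+\kappa$ into $t\pm\kappa^2\sqrt{s(1-s)}$. It lowers $\mathcal H_t$ by

$$\kappa^2\sqrt{s(1-s)}-(2\kappa+\kappa^2)s,$$

which is positive for small $s$. An exact proof must therefore use the structure of all the channels together. Ours does so in Eq. (6), which says that the coherence $V$ never connects equal eigenvalues.

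The result has limits. The thresholds on $\eta$ are very small, and we have not optimized them. Theorem 2(c) proves the full conjecture of Ref. [9] only below a threshold that shrinks with $n$. Uniformly in $n$, we obtain exact optimality on the stated range of priors and a relative error $O(d^2\kappa^2)$ outside it. Larger reflectivities remain open, as do idler-free protocols that use feedback.

## Appendix A: Proof of Lemma 3

Let $f^*$ be the Legendre transform of $f$. It is finite on $[0,1]$, where its derivative is the inverse of $g:[t-w,t+w]\to[0,1]$. The slopes of $g$ on this interval lie between $\theta/(2w)$ and $1/(2\theta w)$.

Call a Hermitian $E$ admissible at $Y$ if $0\le g(Y)+E\le\mathbb 1$. The duality formula ${\rm Tr}f(Y)=\max_{0\le T\le\mathbb 1}{\rm Tr}[TY-f^*(T)]$ gives

$${\rm Tr}f(Y+Y')-{\rm Tr}f(Y)-{\rm Tr}[g(Y)Y']=\max_{E\ \rm admissible}\{{\rm Tr}[EY']-D_Y(E)\},\tag{A1}$$

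where $D_Y(E)={\rm Tr}[f^*(g(Y)+E)-f^*(g(Y))-YE]$.

Put $\alpha(y)=(t-w-y)_+$ and $\beta(y)=(y-t-w)_+$, so that $(f^*)'(g(y))=y+\alpha(y)-\beta(y)$. With $T=g(Y)+E$, define

$$\ell_Y(E)={\rm Tr}[(\alpha(Y)-\beta(Y))E]={\rm Tr}[\alpha(Y)T]+{\rm Tr}[\beta(Y)(\mathbb 1-T)]\ge0 .$$

The functions $f^*(y)-\theta wy^2$ and $wy^2/\theta-f^*(y)$ are convex on $[0,1]$. Klein's inequality therefore gives

$$\theta w\|E\|_2^2+\ell_Y(E)\le D_Y(E)\le\frac w\theta\|E\|_2^2+\ell_Y(E).\tag{A2}$$

Order the entries of $C$ as $c_1\ge\dots\ge c_d$. Put $Y_i=c_iX$ and $Y=\bigoplus_iY_i$, and let

$$\Gamma=\tfrac12\sum_\pm{\rm Tr}f(C\otimes(X\pm Z))-{\rm Tr}f(Y).$$

Each block contributes a nonnegative amount to $\Gamma$. Applying Eq. (A1) to block $i$ shows that any $E_+,E_-$ admissible at $Y_i$ satisfy

$$|{\rm Tr}[(E_+-E_-)Z]|\le2\Gamma+D_{Y_i}(E_+)+D_{Y_i}(E_-).\tag{A3}$$

Now let $E$ attain the maximum in Eq. (A1) for $Y'=\lambda\,\Xi\otimes Z$. Write $T=g(Y)+E$, $D=D_Y(E)$ and $\ell=\ell_Y(E)$. For a unit vector $e\in\mathbb C^d$, set $T_e=\langle e|T|e\rangle$ and $E_e=\langle e|E|e\rangle=T_e-\bar g$.

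Here $\bar g$ is a function of $X$ with $g(Y_d)\le\bar g\le g(Y_1)$, and $\|E_e\|_2\le\|E\|_2$. We also have $T_e\le\sum_iT_{ii}$ and $\mathbb 1-T_e\le\sum_i(\mathbb 1-T_{ii})$. Since $\alpha$ decreases and $\beta$ increases,

$${\rm Tr}[\alpha(Y_1)T_e]+{\rm Tr}[\beta(Y_d)(\mathbb 1-T_e)]\le\ell.\tag{A4}$$

Let $P$ be the spectral projector of $X$ on $[0,t/(1+\kappa/2)]$. Put $Q=\mathbb 1-P$ and $\zeta=\theta/12$. On $P$ every $Y_i$ is at most $t+2w/3$, and on $Q$ every $Y_i$ is at least $t-2w/3$. Consequently,

$$\mathbb 1-g(Y_i)\ge2\zeta P,\qquad g(Y_i)\ge2\zeta Q,\qquad \beta(Y_i)P=\alpha(Y_i)Q=0 .$$

We bound the blocks of $E_e$ separately.

*The $PP$ block.* The matrix $E_+=\zeta PE_eP$ is admissible at $Y_1$, because $-\zeta g(Y_1)\le E_+\le\zeta P$. Equation (A4) gives $\ell_{Y_1}(E_+)\le\zeta\ell$, and Eq. (A2) then gives $D_{Y_1}(E_+)\le D/12$. Taking $E_-=0$ in Eq. (A3),

$$\zeta\,|{\rm Tr}[PE_ePZ]|\le2\Gamma+D/12 .$$

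*The $QQ$ block.* The matrix $E_+=\zeta QE_eQ$ is admissible at $Y_d$, because $-\zeta Q\le E_+\le\zeta(\mathbb 1-g(Y_d))$. Again $\ell_{Y_d}(E_+)\le\zeta\ell$, so

$$\zeta\,|{\rm Tr}[QE_eQZ]|\le2\Gamma+D/12 .$$

*The off-diagonal blocks.* Let $J=PE_eQ=PT_eQ$, and set

$$E_\pm=\zeta\,[\pm(J+J^\dagger)+JJ^\dagger-J^\dagger J].$$

These are admissible at $Y_1$, since $\|J\|\le1$ and

$$\begin{aligned}2\zeta Q+E_\pm&=\zeta(Q\pm J)(Q\pm J)^\dagger+\zeta(Q-J^\dagger J)\ge0,\\2\zeta P-E_\pm&=\zeta(P\mp J)^\dagger(P\mp J)+\zeta(P-JJ^\dagger)\ge0 .\end{aligned}$$

Next, $JJ^\dagger\le PT_eP$, $\;J^\dagger J\le Q(\mathbb 1-T_e)Q$, and $\beta(Y_1)\le2\beta(Y_d)+2w$. Using Eq. (A4) and $2\|J\|_2^2\le\|E\|_2^2$, we find

$$\ell_{Y_1}(E_\pm)=\zeta\,{\rm Tr}[\alpha(Y_1)JJ^\dagger+\beta(Y_1)J^\dagger J]\le2\zeta\ell+\zeta w\|E\|_2^2 .$$

Also $\|E_\pm\|_2^2\le2\zeta^2\|E\|_2^2$. Equation (A2) gives $D_{Y_1}(E_\pm)\le D/6$, and Eq. (A3) gives

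$$\zeta\,|{\rm Tr}[(J+J^\dagger)Z]|\le\Gamma+D/6 .$$

Adding the three bounds, $\zeta|{\rm Tr}[E_eZ]|\le5\Gamma+D/3$ for every $e$. A Pauli matrix has the form $|e\rangle\langle e|-|e'\rangle\langle e'|$. Its diagonal vanishes, so ${\rm Tr}[g(Y)Y']=0$. Since $\lambda\le\zeta/10$, Eq. (A1) yields

$${\rm Tr}f(Y+Y')-{\rm Tr}f(Y)\le\frac{2\lambda}\zeta\Big(5\Gamma+\frac D3\Big)-D\le\Gamma .\qquad∎$$

## Appendix B: Bounding $N_l$ and $L$ in terms of $M$

Assume the hypotheses of Theorem 2(a), and let $1\le l\le n-1$ with $l-1\le na\le l+1$. Since $1/d\le a\le2/3$, we have

$$n\le d(l+1)\le2dl,\qquad n\le3(n-l+1)\le6(n-l).$$

It follows that

$$\frac{N_l}M=\frac{(d-1)n(n-1)}{l(n-l)}\le12d^2,\qquad\frac{N_{l+1}}M=\frac{n(n-1)}{l(l+1)}\le2d^2,$$

$$\frac{N_{l-1}}M=\frac{(d-1)^2n(n-1)}{(n-l)(n-l+1)}\le18d^2 .$$

Put

$$\nu=\frac{(d-1)a}{1-a}=1+\mu\kappa\,\frac{1-\eta}{1-\mu\eta},$$

so that $1+\kappa/5\le\nu\le1+1.6\kappa$. For $i\ge na$ we have $N_{i+1}/N_i\le1/\nu$. For $i\le na$ we have $N_{i-1}/N_i\le\nu$. Both $1/\nu$ and $\nu/(1+\kappa)^2$ are at most $1/(1+\kappa/5)$. Summing two geometric series gives

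$$L\le N_l+(1+5/\kappa)(N_{l+1}+N_{l-1})\le132d^2M/\kappa .$$

This proves Eq. (10).

Finally, let $p_0=p_1$ and $q=1/d$. Then

$$(a-q)\ln(1+\kappa)=\ln(1+q\kappa)-q\ln(1+\kappa).$$

As a function of $q\in[0,1]$, the right side vanishes at both ends, and its second derivative lies between $-\kappa^2$ and $-\kappa^2/(1+\kappa)^2$. It therefore lies between $\kappa^2q(1-q)/[2(1+\kappa)^2]$ and $\kappa^2q(1-q)/2$. Using $\eta=q\kappa/(1+q\kappa)$, we obtain

$$\frac1{2(1+\kappa)^2}\le\mu\le\frac{(1+\kappa)^2}2,$$

which is inside the range required by Theorem 2(a).
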